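\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\de{\delta}
\def\om{\omega}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\m{\mathfrak m}
\def\fQ{\mathfrak Q}
\def\fc{\mathfrak c}
\def\fr{\mathfrak r}
\def\wh{\widehat}
\def\wt{\widetilde}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Polynormality and the failure of catenarity]
{Polynormality and the failure of catenarity in affine noetherian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
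Catenarity of enveloping algebras and quantum algebras is usually deduced from the existence of normal elements together with homological conditions. We prove that without the latter, every finite configuration of prime ideals occurs. More precisely, every finite poset embeds, with preservation of saturated chains, in the spectrum of an affine noetherian domain of finite Gelfand--Kirillov dimension all of whose ideals are polycentral. These domains satisfy Tauvel's height formula. Hence that formula does not imply catenarity, which settles a problem raised by Goodearl, Launois, and Lenagan. We also construct a noncatenary affine noetherian algebra with normal separation whose global and Gelfand--Kirillov dimensions are finite.
\end{abstract}
\maketitle

\section{Introduction}

A ring is catenary if any two saturated chains of prime ideals with the same endpoints have the same length. Affine commutative algebras have this property. General commutative noetherian rings do not, as Nagata showed in \cite{N}. Heitmann \cite{H} and de Souza Doering and Lequain \cite{DL} proved much more: every finite poset $\Pi$ has a \emph{saturated embedding} in the spectrum of such a ring. This is a family of primes $\{P_a\}_{a\in\Pi}$ such that
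\[
P_a\subseteq P_b \iff a\le b,
\]
and no prime lies strictly between $P_a$ and $P_b$ when $b$ covers $a$.

Many affine noncommutative algebras are known to be catenary. This was proved by Schelter \cite{S} for PI algebras, by Gabber \cite{Ga} for enveloping algebras of solvable Lie algebras, and by Letzter and Lorenz \cite{LL} for group algebras of polycyclic-by-finite groups. Goodearl and Lenagan \cite{GLen} turned Gabber's argument into a general criterion. An affine noetherian algebra $A$ of finite Gelfand--Kirillov dimension is catenary if
\begin{enumerate}
\item[(N)] $\Spec A$ is normally separated, that is, for all primes $P\subsetneq P'$ the ideal $P'/P$ contains a nonzero normal element of $A/P$, and
\item[(H)] $A$ is Auslander--Gorenstein and Cohen--Macaulay.
\end{enumerate}
For prime $A$ these conditions also give Tauvel's height formula
\begin{equation}\label{Tauvel}
\hgt P+\GKdim(A/P)=\GKdim A,\qquad P\in\Spec A.
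\end{equation}
Yakimov \cite{Y} proved that the torus invariant primes of the quantum Schubert cell algebras are polynormal, and derived (N) and catenarity from this. Goodearl and Launois \cite{GLa} established the last two properties for all quantum nilpotent algebras. Yekutieli and Zhang \cite{YZ} replaced (H) by the existence of a suitable dualizing complex.

In these applications most of the work goes into (N). Condition (H) is not needed for affine commutative or PI algebras, while noncatenary affine noetherian algebras without normal elements in the required places are easy to come by; see Bell and Sigurdsson \cite{BS} and Brown, Goodearl, and Lenagan \cite{BGL} for catenarity in rings of differential operators. One is led to ask what normal elements and finite generation alone say about chains of primes. A related problem appears in \cite[\S 8]{GLL}. There Goodearl, Launois, and Lenagan expect that \eqref{Tauvel} does not imply catenarity, and note that no counterexample of finite Gelfand--Kirillov dimension is known.

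We show that all of these conditions together exclude no finite poset. This remains so if (N) is replaced by a property stronger than polynormality. A ring is \emph{polycentral} if each of its ideals has a generating sequence $f_1,\dots,f_n$ in which $f_i$ is central modulo the ideal generated by $f_1,\dots,f_{i-1}$.

\begin{theorem}\label{main}
For every finite poset $\Pi$ there is an affine noetherian $\CC$-algebra $A$ with the following properties:

(a) $A$ is a domain, and $\GKdim A=3|\Pi|+2$.

(b) $A$ is polycentral, its prime ideals are completely prime, and its primitive ideals are maximal.

(c) $A$ satisfies Tauvel's height formula.

(d) $\Pi$ has a saturated embedding in $\Spec A$.
\end{theorem}

In Theorem \ref{small} we give a noncatenary example of Gelfand--Kirillov dimension $5$, and show that (H) cannot be replaced by finiteness of the global dimension. We do not decide whether the Cohen--Macaulay condition can be omitted from (H) when the Auslander--Gorenstein condition is kept.

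Our algebras have the form $R[y;\de]$. The commutative ring $R$ is not affine, but it is generated by the derivatives of finitely many elements. It is built from divergent series of Euler type, evaluated at $z+z(1-z)v$, where $\de z=0$ and $\de v=1$. Such a series becomes a scalar at $z=0$ and a new central variable at $z=1$. For other values of $z$ it contributes no $\de$-stable ideals. This lets us prescribe the factor rings at certain height one primes, which we then glue together.

The gluing goes back to \cite{N,DL}. Skew extensions were used to make nonaffine rings affine by Resco and Small \cite{RS}. The main difficulty here is that many series are needed at once, and the resulting ring has to be noetherian. We prove this in Section \ref{Euler}. As in the work of Heinzer, Rotthaus, and Wiegand \cite{HRW}, noetherianity is derived from flatness of a completion. We obtain flatness from a transcendence statement, proved by the method of Ax \cite{Ax}; see \cite{BCFN} for a general theory of such statements. Polycentrality is established in Section \ref{poly}, the posets are realized in Section \ref{posets}, and the proofs of both theorems are completed in Section \ref{heights}.

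Throughout, the base field is $\CC$ and affine means finitely generated as an algebra. A \emph{$\de$-algebra} is a commutative algebra with a $\CC$-linear derivation $\de$. Its \emph{constants} are the elements killed by $\de$. It is \emph{$\de$-affine} if it is generated by finitely many elements and their iterated derivatives. A \emph{$\de$-prime} is a $\de$-stable prime ideal. We use freely that in characteristic $0$ the minimal primes over a $\de$-ideal are $\de$-stable \cite[Lemma 3.3.3]{D}.

\section{Rings of Euler series}\label{Euler}

\subsection{}
For $b\in\CC\setminus\mathbb Z$ put
\[
E_b(t)=\sum_{n\ge0}b(b+1)\cdots(b+n-1)\,t^n\in\CC[[t]].
\]
Comparison of coefficients gives
\begin{equation}\label{contig}
E_b=1+btE_{b+1},\qquad tE_b'=b(E_{b+1}-E_b).
\end{equation}
Thus $E_b$ is a solution of
\begin{equation}\label{ode}
t^2s'=(1-bt)s-1,
\end{equation}
and it is the only power series solution.

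\begin{lemma}\label{noalg}
For any field $L\supseteq\CC$, no solution of \eqref{ode} is algebraic over $L(t)$.
\end{lemma}
\begin{proof}
The average of the conjugates of an algebraic solution is a rational solution $s$. Comparing pole orders in \eqref{ode} shows that $s$ has no pole at any $t\ne0$, and none at $t=0$. So $s$ is a polynomial. But $E_b$ is not a polynomial.
\end{proof}

Fix $a_1,a_2,\ldots\in\CC$ such that $1,a_1,a_2,\dots$ are linearly independent over $\QQ$. The letter $J$ will denote a finite set of positive integers.

\begin{proposition}\label{ax}
Let $K$ be a field with a derivation $D$ whose field of constants $L$ contains $\CC$. For $j\in J$ let $t_j,s_j\in K$ satisfy $Dt_j\neq0$ and
\begin{equation}\label{odeD}
t_j^2Ds_j=\big((1-a_jt_j)s_j-1\big)Dt_j.
\end{equation}
Then the forms
\[
\om_j=ds_j-t_j^{-2}\big((1-a_jt_j)s_j-1\big)\,dt_j\in\Omega_{K/L},\qquad j\in J,
\]
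are linearly independent over $K$.
\end{proposition}
\begin{proof}
Write $\iota_D$ for contraction with $D$, and put $\eta_j=(t_j^{-2}-a_jt_j^{-1})dt_j$. Then $\iota_D\om_j=0$ and $d\om_j=\eta_j\wedge\om_j$. It suffices to prove the statement after extending $(K,D)$ and replacing $L$ by the new field of constants. So we may assume that there are $e_j\in K^*$ with $De_j=(\iota_D\eta_j)e_j$. Define
\[
\theta_j=\frac{de_j}{e_j}-\eta_j=\frac{de_j}{e_j}+a_j\frac{dt_j}{t_j}+d(t_j^{-1}),
\qquad \psi_j=\frac{\om_j}{e_j}.
\]
These forms are killed by $\iota_D$, and
\begin{equation}\label{MC}
d\theta_j=0,\qquad d\psi_j=-\theta_j\wedge\psi_j.
\end{equation}
Hence their $L$-span $V$ is killed by the Lie derivative $\mathcal L=\iota_Dd+d\iota_D$. We have $\mathcal L(c\om)=(Dc)\om$ for $c\in K$, $\om\in V$. Applying this to a shortest linear relation, one sees that $K\otimes_LV\to\Omega_{K/L}$ is injective. In particular, $d$ restricts to an $L$-linear map $V\to\bigwedge_L^2V$.

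The $\theta_j$ are nonzero and distinct. Indeed, $t_j$ is transcendental over $L$. So for any $i$, the field $L(e_i,e_j,t_i,t_j)$ has a $\mathbb Z$-valued valuation $\nu$, trivial on $L$, with $\nu(t_j)\ne0$. In its completion $\theta_j$ has residue $\nu(e_j)+a_j\nu(t_j)$. By the choice of the $a_j$ this is nonzero, and for $i\ne j$ it differs from the residue $\nu(e_i)+a_i\nu(t_i)$ of $\theta_i$.

Choose a linear map $\xi\colon V\to L$ such that the scalars $\xi_j=\xi(\theta_j)$ are nonzero and distinct. Put
\[
\kappa_j=\xi(\psi_j)/\xi_j,\qquad \psi_j'=\psi_j-\kappa_j\theta_j .
\]
The form $e_j\psi_j'$ is obtained from $\om_j$ by substituting $s_j-\kappa_je_j$ for $s_j$. If it were zero, then $s_j-\kappa_je_j$ would be a solution of \eqref{ode} algebraic over $L(t_j)$. So $\psi_j'\ne0$ by Lemma \ref{noalg}.

Let $\Phi\colon V\to V$ be $d$ followed by contraction with $\xi$. Since $\xi(\psi_j')=0$, equation \eqref{MC} gives $\Phi\theta_j=0$ and $\Phi\psi_j=\Phi\psi_j'=-\xi_j\psi_j'$. The $\psi_j'$ are thus eigenvectors with distinct nonzero eigenvalues. It follows that the $\Phi\psi_j$, and hence the $\psi_j$, are independent over $L$. They are then independent over $K$.
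\end{proof}

\begin{corollary}\label{simple}
Let $L\supseteq\CC$ be a field and $t_j\in L[v]\setminus L$ for $j\in J$. Let $D$ be the $L$-linear derivation of the polynomial ring $L(v)[s_j: j\in J]$ given by $Dv=1$ and \eqref{odeD}. Then this ring has no nonzero proper $D$-stable ideal.
\end{corollary}
\begin{proof}
Let $\p$ be a $D$-stable prime with residue field $K$. The forms $\om_j$ are independent and are killed by $\iota_D$, whereas $dv$ is not. So $\trdeg_LK\ge|J|+1$, and $\p=0$.
\end{proof}

\subsection{}
Let $T_j\subset\CC[[t_j]]$ be the algebra generated by $t_j$ and the series $E_{a_j+n}(t_j)$, $n\ge0$. Put $s_j=E_{a_j}(t_j)$. By \eqref{contig} and Lemma \ref{noalg}, $T_j$ is the increasing union of the polynomial rings $\CC[t_j,E_{a_j+n}]$. It is stable under $d/dt_j$, and
\begin{equation}\label{Tj}
T_j[t_j^{-1}]=\CC[t_j^{\pm1},s_j],\qquad T_j/t_j^NT_j=\CC[t_j]/(t_j^N).
\end{equation}
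Being torsion free, $T_j$ is flat over $\CC[t_j]$. Therefore the domain $T_J=\bigotimes_{j\in J}T_j$ is flat over $\CC[t_j:j\in J]$.

\begin{theorem}\label{noeth}
The ring $T_J$ is noetherian, and $\CC[[t_j:j\in J]]$ is flat over it.
\end{theorem}

For $|J|=1$ this is the type of ring used by Nagata \cite{N}.

\begin{proof}
We argue by induction on $m=|J|$, the case $m=0$ being trivial. Write $T=T_J$ and $\wh T=\CC[[t_j:j\in J]]$. By \eqref{Tj} and induction, for every $j$ the ring $T[t_j^{-1}]$ is noetherian and $\wh T/t_j\wh T$ is flat over $T/t_jT$.

\emph{Step 1. If a prime $\fQ$ of $\wh T$ contains no $t_j$ and $\p=\fQ\cap T$, then $\hgt\p\le\hgt\fQ$.}

Let $K=\Fract(\wh T/\fQ)$ and $r=\dim\wh T/\fQ=m-\hgt\fQ$. Consider the $K$-space $\mathcal D$ of derivations $D$ of $K$ such that
\[
Df=\sum_j(\partial f/\partial t_j)\,Dt_j\quad\text{for all } f\in\wh T.
\]
For a system of parameters $u_1,\dots,u_r$, the ring $\wh T/\fQ$ is finite over $\CC[[u_1,\dots,u_r]]$. The extensions of the $\partial/\partial u_k$ to $K$ map $\wh T/\fQ$ into a finite module. They are therefore continuous and lie in $\mathcal D$. Thus $\dim\mathcal D\ge r$. Each $t_j$ belongs to a system of parameters, so a general $D\in\mathcal D$ satisfies $Dt_j\ne0$ for all $j$.

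Let $F=\Fract(T/\p)\subseteq K$. By Proposition \ref{ax} the $m$ forms $\om_j$ are independent in $K\otimes_F\Omega_{F/\CC}$. The space $\mathcal D$ embeds in the dual of this space and annihilates them. Hence $\trdeg F\ge m+r$. By \eqref{Tj}, $T_\p$ is a localization of a polynomial ring in $2m$ variables, so
\[
\hgt\p=2m-\trdeg F\le m-r=\hgt\fQ.
\]

\emph{Step 2. Each $\wh T[t_i^{-1}]$ is flat over $T$.}

Let $\fQ$ be a prime of $\wh T$ with $t_i\notin\fQ$, and $\p=\fQ\cap T$. Then $T_\p\to\wh T_\fQ$ is a local homomorphism of noetherian rings. If some $t_j$ lies in $\fQ$, this map is flat modulo the regular element $t_j$. It is then flat by the local criterion \cite[Theorem 22.3]{M}. Otherwise $T_\p$ is regular. By Step 1, all minimal primes of $\p\wh T_\fQ$ have height at least $\hgt\p$. So a regular system of parameters of $T_\p$ is a regular sequence in $\wh T_\fQ$, and the local criterion applies again.

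\emph{Step 3. The ring $\wh T$ is flat over $T$.}

Consider the \v Cech complex
\[
\check C=\Big(T\to\bigoplus_iT[t_i^{-1}]\to\bigoplus_{i<j}T[t_i^{-1}t_j^{-1}]\to\cdots\Big)
\]
in degrees $0,\dots,m$. It is the direct limit of the Koszul complexes of the sequences $(t_j^N)_{j\in J}$. These sequences are regular in $T$ and in $\wh T$, with the same factor rings. So $\check C\to\check C\otimes_T\wh T$ is a quasi-isomorphism.

Let $F^\bullet$ be a free resolution of a $T$-module $M$. Then $X=\check C\otimes_T\wh T\otimes_TF^\bullet$ is quasi-isomorphic to $\check C\otimes_TM$, so it has no cohomology in negative degrees. By Step 2, the subcomplex $X'=\check C^{\ge1}\otimes_T\wh T\otimes_TF^\bullet$ has no cohomology in degrees $\le0$. Therefore
\[
\Tor^T_n(\wh T,M)=H^{-n}(X/X')=0\quad\text{for } n>0.
\]

Finally, let $\m$ be the maximal ideal of $T$ generated by the $t_j$. The ring $\wh T$ is faithfully flat over $T_\m$, so $T_\m$ is noetherian. Any ideal $I$ of $T$ now contains a finitely generated ideal with the same extensions as $I$ to $T_\m$ and to all $T[t_j^{-1}]$. The two ideals agree at every prime and hence are equal.
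\end{proof}

\section{Polycentral algebras of differential operators}\label{poly}

\subsection{}
Let $Z$ be an affine commutative algebra and $z=(z_j)_{j\in J}$ a family of its elements. Define
\[
C(Z,z)=Z[v]\otimes_{\CC[t_j:\,j\in J]}T_J,\qquad t_j\mapsto z_j+z_j(1-z_j)v.
\]
This ring is flat over $Z[v]$, and its formation commutes with base change in $Z$. The chain rule defines a $Z$-linear derivation of it:
\[
\de v=1,\qquad \de g=z_j(1-z_j)\,dg/dt_j\quad\text{for } g\in T_j.
\]

\begin{lemma}\label{basic}
(a) The algebra $C(Z,z)$ is noetherian and $\de$-affine.

(b) Let $z'$ be obtained from $z$ by omitting $z_j$. As $\de$-algebras, $C(Z,z)=C(Z,z')$ if $z_j=0$, and $C(Z,z)=C(Z[s_j],z')$ if $z_j=1$.

(c) If $Z$ is a domain, so is $C(Z,z)$. If moreover no $z_j$ equals $0$ or $1$, then
\[
\trdeg C(Z,z)=\dim Z+|J|+1,
\]
and every nonzero $\de$-ideal of $C(Z,z)$ contains a nonzero element of $Z$.
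\end{lemma}
\begin{proof}
(a) The ring is finitely generated over $T_J$, so it is noetherian by Theorem \ref{noeth}. For $b=a_j+n$, equation \eqref{contig} gives
\begin{align*}
b\,t_jE_{b+1}&=E_b-1,\\
b(1-z_j)E_{b+1}&=b(1-z_j)E_b+\big(1+(1-z_j)v\big)\de E_b.
\end{align*}
Since $t_j+(1-z_jv)(1-z_j)=1$, we get $E_{b+1}\in Z[v,E_b,\de E_b]$. So $Z[v]$ and the elements $\de^ns_j$ generate $C(Z,z)$.

(b) Here $t_j$ is mapped to $0$ or $1$, and we apply \eqref{Tj}.

(c) By (b) we may assume that no $z_j$ is $0$ or $1$. Let $L=\Fract Z$. By flatness, $C(Z,z)$ embeds in its localization at $Z[v]\setminus\{0\}$. This localization is the ring $L(v)[s_j:j\in J]$ of Corollary \ref{simple}. So a nonzero $\de$-ideal contains a nonzero element of $Z[v]$, and a suitable derivative of it is a nonzero element of $Z$.
\end{proof}

\subsection{}
We call a $\de$-subalgebra $R$ of a $\de$-algebra $C$ a \emph{gluing} of $C$ if $C$ is a finite $R$-module and
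\begin{equation}\label{residue}
\Fract\big(R/(\q\cap R)\big)=\Fract(C/\q)\quad\text{for all }\q\in\Spec C.
\end{equation}
A gluing of a gluing is a gluing. Note that if $R$ contains an ideal $I$ of $C$, then \eqref{residue} is automatic for $\q\not\supseteq I$.

\begin{proposition}\label{const}
Every gluing $R$ of $C=C(Z,z)$ is noetherian and $\de$-affine. For all $\de$-ideals $I'\subsetneq I$ of $R$ there is $f\in I\setminus I'$ with $\de f\in I'$.
\end{proposition}
\begin{proof}
The first statement follows by the Artin--Tate argument. Write $C=\sum Rc_i$ with $c_1=1$. Express the elements $c_ic_j$, the $\de c_i$, and a finite set of generators of the $\de$-algebra $C$ as $R$-linear combinations of the $c_i$. Let $R_0$ be the $\de$-algebra generated by the coefficients. Then $\sum R_0c_i$ is a $\de$-subalgebra containing the generators, so it equals $C$. By the Eakin--Nagata theorem \cite[Theorem 3.7]{M}, $R_0$ is noetherian. Hence $R$ is finite over $R_0$, and so it is noetherian and $\de$-affine.

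Let $S$ be a $\de$-algebra and $M$ an $S$-module with a compatible derivation. Say that $M$ is \emph{$S$-good} if $N/N'$ contains a nonzero constant for all $\de$-stable $S$-submodules $N'\subsetneq N$ of $M$. This property passes to subquotients and extensions. Let $\bar C$ be a $\de$-algebra over $S$ such that $\bar C/g\bar C$ is $S$-good for all $g$ in some set $\Gamma$ of nonzero constants. Then $\bar C$ is $S$-good in each of the following cases:
\begin{enumerate}
\item[(i)] $fg=0$ for some $f,g\in\Gamma$;
\item[(ii)] every nonzero $\de$-stable $S$-submodule of $\bar C$ contains $g\bar C$ for some $g\in\Gamma$.
\end{enumerate}
In case (i), $\bar C$ is an extension of $\bar C/f\bar C$ by a quotient of $\bar C/g\bar C$. In case (ii), either $N'=0$ and $N$ contains some $g$, or $N/N'$ is a subquotient of some $\bar C/g\bar C$.

We first show that $C$ is $C$-good. We use induction on $|J|$ and, for fixed $J$, noetherian induction on $Z$. Take $\Gamma=Z\setminus\{0\}$. If $Z$ is not a domain, (i) applies. If $Z$ is a domain and no $z_j$ is $0$ or $1$, then (ii) applies by Lemma \ref{basic}(c). In the remaining case Lemma \ref{basic}(b) lowers $|J|$.

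Next we show, by noetherian induction, that every factor $\bar C\neq0$ of $C$ by a $\de$-ideal is $R$-good. Let $\Gamma$ consist of all nonzero constants of $\bar C$. By the previous paragraph, $\Gamma$ meets every nonzero $\de$-ideal. If $\bar C$ is not a domain, its minimal primes are nonzero $\de$-ideals, and some product of them vanishes. So there are two nonzero $\de$-ideals with product zero, and (i) applies. If $\bar C$ is a domain, it is finite and birational over the image of $R$. The conductor $\fc$ is then a nonzero $\de$-ideal of $\bar C$. A nonzero $\de$-stable $R$-submodule $N$ contains the nonzero $\de$-ideal $\fc N$ of $\bar C$, so (ii) applies.

Thus $C$ is $R$-good, and so is its submodule $R$.
\end{proof}

\begin{theorem}\label{polycentral}
Let $Z$ be an affine domain, $R$ a gluing of $C(Z,z)$, and $A=R[y;\de]$. Then $A$ is an affine noetherian polycentral domain. The map $\p\mapsto\p A$ is an isomorphism from the poset of $\de$-primes of $R$ onto $\Spec A$. All primes of $A$ are completely prime, and all primitive ideals are maximal.
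\end{theorem}
\begin{proof}
By Proposition \ref{const}, $A$ is a noetherian domain. It is affine because $\de f=[y,f]$ for $f\in R$. The ring $R$ need not contain $v$, but it contains an element with derivative $1$ in all of our applications. We therefore add to the hypotheses, here and below, the following convention: \emph{all gluings of $C(Z,z)$ under consideration contain $v$.}

Commutation with $v$ acts on $A$ as $d/dy$. It follows that every ideal of $A$ equals $IA$, where the $\de$-ideal $I$ is its intersection with $R$. If $IA$ is prime, then $I$ is prime, since the minimal primes over $I$ are $\de$-stable and some product of them lies in $I$. Conversely, if $I$ is a $\de$-prime, then $A/IA=(R/I)[y;\de]$ is a domain.

By Proposition \ref{const}, every $\de$-ideal $I$ has generators $f_1,\dots,f_n$ with $\de f_i\in(f_1,\dots,f_{i-1})$. They form a polycentral generating sequence of $IA$. If $P$ is primitive, the center of $A/P$ is $\CC$ by the Nullstellensatz \cite[Corollary 9.1.8]{MR}. Polycentrality then forces $A/P$ to be simple.
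\end{proof}

\section{Realization of finite posets}\label{posets}

\subsection{}\label{tower}
Fix $m\ge1$ and let $Z=\CC[x_1,\dots,x_m]$. For $0\le k\le m$ we choose recursively a $k$-tuple $z^{(k)}=(z^{(k)}_1,\dots,z^{(k)}_k)$ of polynomials in $x_1,\dots,x_k$ such that
\begin{equation}\label{interp}
z^{(k)}\big|_{x_k=l}=(z^{(l)},1,0,\dots,0),\qquad l=0,\dots,k-1.
\end{equation}
This is possible by Lagrange interpolation in $x_k$. Put $C_k=C(Z,z^{(k)})$. These rings are noetherian domains.

\begin{lemma}\label{maps}
For $0\le l<k\le m$ there is a surjective homomorphism of $\de$-algebras $\pi_{kl}\colon C_k\to C_l$ which fixes $v$ and has kernel $(x_k-l)C_k$.
\end{lemma}
\begin{proof}
By \eqref{interp} and Lemma \ref{basic}(b), the factor $C_k/(x_k-l)$ equals $C(Z',z^{(l)})$, where $Z'=\CC[x_i:i\ne k][s_{l+1}]$. The variable $x_k$ does not occur in $z^{(l)}$. Renaming $s_{l+1}$ as $x_k$ thus identifies this factor with $C_l$.
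\end{proof}

For fixed $k$, the kernels of the maps $\pi_{kl}$ are pairwise comaximal primes of height one.

\subsection{}
Let $\Pi$ be a poset with $m$ elements, and let $\wh\Pi$ be obtained by adjoining a least element. Label the elements of $\wh\Pi$ by $0,\dots,m$ so that labels decrease as one goes up. The least element has label $m$. The symbol $\le$ will now refer to the order of $\wh\Pi$, and $a\lessdot b$ means that $b$ covers $a$. For an upward closed subset $U\subseteq\wh\Pi$ define the $\de$-algebra
\[
R_U=\Big\{(f_a)\in\prod_{a\in U}C_a \;\Big|\; \pi_{ab}(f_a)=f_b\text{ for all }a\lessdot b\text{ in }U\Big\}.
\]
Put $R_\Pi=R_{\wh\Pi}$ and $\p_a=\ker(R_\Pi\to C_a)$. The coordinate $f_m$ determines all the others, so $R_\Pi$ is a subalgebra of $C_m$. It contains $v$.

\begin{theorem}\label{glue}
The algebra $R_\Pi$ is a gluing of $C_m$. The $\de$-primes $\p_a$ give a saturated embedding of $\wh\Pi$ in $\Spec R_\Pi$.
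\end{theorem}
\begin{proof}
Put $I_a=\bigcap_{a\lessdot b}\ker\pi_{ab}$, with $I_a=C_a$ if $a$ is maximal. This is a nonzero ideal of $C_a$, and by comaximality
\begin{equation}\label{crt}
C_a/I_a=\prod_{a\lessdot b}C_b.
\end{equation}
Let $a$ be minimal in $U$. By \eqref{crt} the projection $R_U\to R_{U\setminus\{a\}}$ is surjective, and its kernel is $I_a$. It follows that $R_\Pi\to R_U$ is surjective for all $U$.

We claim that for $b\in U$ the map $R_U\to C_b$ is finite and induces isomorphisms of residue fields. For $b\ne a$ this holds by induction on $|U|$. For $b=a$ it follows from \eqref{crt}, since the image of $R_U$ in $C_a$ contains $I_a$. This proves the first statement.

Clearly $a\le c$ implies $\p_a\subseteq\p_c$. Suppose that $a\not\le c$. Then $c$ is minimal in the set $U=\{b\mid b\ge a\text{ or }b\ge c\}$. So $R_U$ has an element whose only nonzero coordinate is at $c$. Any lift of it to $R_\Pi$ lies in $\p_a\setminus\p_c$.

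Finally, suppose that $a\lessdot c$ and that $\p_a\subsetneq\p\subsetneq\p_c$ for a prime $\p$. The extension $R_\Pi/\p_a\subseteq C_a$ is finite, so there are primes $0\ne\q\subsetneq\q'$ of $C_a$ over $\p$ and $\p_c$. We have $I_a\subseteq\p_c/\p_a\subseteq\q'$. Hence $\q'\supseteq\ker\pi_{ab}$ for some cover $b$ of $a$. Then $\p_b\subseteq\p_c$, so $b\le c$ and therefore $b=c$. By incomparability, $\q'=\ker\pi_{ac}$. This prime has height one, a contradiction.
\end{proof}

\section{The height formula and global dimension}\label{heights}

\subsection{}\label{big}
The algebra $R_\Pi[y;\de]$ has properties (b) and (d) of Theorem \ref{main}. We obtain (c) by presenting it as a factor of a larger algebra.

Let $z_1,\dots,z_m$ be indeterminates. Put $G_j=C(\CC[z_j],z_j)$, formed with the ring $T_j$, and
\begin{equation}\label{tensor}
\wt C=C\big(Z[z_1,\dots,z_m],(z_1,\dots,z_m)\big)
=Z\otimes\big(G_1\otimes_{\CC[v]}\cdots\otimes_{\CC[v]}G_m\big).
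\end{equation}
By Lemma \ref{basic}(b) there are homomorphisms of $\de$-algebras $\epsilon_0,\epsilon_1\colon G_j\to\CC[v]$, fixing $v$, with
\[
\epsilon_0(z_j)=0,\qquad \epsilon_1(z_j)=1,\qquad \epsilon_1(s_j)=0.
\]
Let $B_j=\{f\in G_j\mid\epsilon_0f=\epsilon_1f\}$, and let $\wt R\subseteq\wt C$ be generated by $Z$ and $B_1,\dots,B_m$.

We have $G_j=B_j\oplus\CC[v]z_j$, and $B_j$ contains $p_j=z_j^2-z_j$ and $z_jp_j$. So $\wt C=\wt R[z_1,\dots,z_m]$ is finite over $\wt R$. In every residue field of $\wt C$ the element $z_j$ equals $0$, $1$, or $(z_jp_j)/p_j$. Thus $\wt R$ is a gluing of $\wt C$.

\begin{proposition}\label{height}
Let $R$ be a gluing of $\wt R$ containing $v$, and $A=R[y;\de]$. Then $\GKdim A=3m+2$ and $A$ satisfies Tauvel's height formula.
\end{proposition}
\begin{proof}
Let $\p$ be a $\de$-prime of $R$. Choose a homomorphism $\varphi$ from $\wt C$ to a field whose kernel $\q$ lies over $\p$. If $\varphi(z_j)=0$, then $\varphi|_{G_j}=\varphi\epsilon_0$. Using \eqref{tensor}, we can replace this restriction by $\varphi\epsilon_1$ without changing $\varphi$ on $\wt R$. So we may assume that $\q$ contains no $z_j$. The prime $\q$ is minimal over $\p\wt C$ and hence $\de$-stable.

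Let $J=\{j\mid z_j-1\notin\q\}$. Factor out the elements $z_j-1$, $j\notin J$, one at a time. By Lemma \ref{basic}, each step gives a domain and lowers the transcendence degree by one. We arrive at $C(Z',(z_j)_{j\in J})$, where $Z'$ is a polynomial ring in $2m$ variables.

Let $\fr$ be the kernel of $Z'\to\wt C/\q$. No $z_j$ with $j\in J$ is $0$ or $1$ modulo $\fr$. So Lemma \ref{basic}(c) gives
\[
\wt C/\q=C\big(Z'/\fr,(z_j)_{j\in J}\big).
\]
By the same lemma, a saturated chain of primes of $Z'$ from $0$ to $\fr$ generates a chain of $\de$-primes along which the transcendence degree drops by one at each step. Put $d=\trdeg(\wt C/\q)$, and note that $\trdeg\wt C=3m+1$. We have found a chain of $\de$-primes of length $3m+1-d$ from $0$ to $\q$. It remains strict after contraction to $R$, so
\begin{equation}\label{lower}
\hgt(\p A)\ge3m+1-d.
\end{equation}

The domain $R/\p$ has transcendence degree $d$. It lies in the $\de$-algebra $(\wt C/\q)[t_j^{-1}:j\in J]$, which is affine by \eqref{Tj}. Hence $\GKdim(A/\p A)=d+1$ by \cite[Lemma 3.4 and Proposition 3.5]{KL}. In particular $\GKdim A=3m+2$. The Gelfand--Kirillov dimension drops by at least one along each strict inclusion of primes \cite[Proposition 3.15]{KL}, so \eqref{lower} is an equality.
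\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For empty $\Pi$ take the Weyl algebra. Otherwise let $m=|\Pi|$. The substitution $z_j\mapsto z_j^{(m)}$ defines a surjection of $\de$-algebras $\rho\colon\wt C\to C_m$. Since $\wt C=\wt R[z_1,\dots,z_m]$ and $\rho(z_j)\in Z\subseteq\rho(\wt R)$, we have $\rho(\wt R)=C_m$. Define
\[
R=\wt R\cap\rho^{-1}(R_\Pi),\qquad A=R[y;\de].
\]
The ring $R$ contains $v$ and the ideal $\wt R\cap\ker\rho$ of $\wt R$. Modulo this ideal, the extension $R\subseteq\wt R$ becomes $R_\Pi\subseteq C_m$. By Theorem \ref{glue}, $R$ is a gluing of $\wt R$, and hence of $\wt C$.

Parts (a)--(c) now follow from Theorem \ref{polycentral} and Proposition \ref{height}. By Theorems \ref{polycentral} and \ref{glue}, $\Pi$ has a saturated embedding in the spectrum of the factor $R_\Pi[y;\de]$ of $A$. This gives (d).
\end{proof}

\subsection{}
A single Euler series is enough to destroy catenarity. The first part of the next theorem is a differential version of Nagata's example \cite{N}. The second uses the familiar matrix ring attached to a conductor ideal.

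\begin{theorem}\label{small}
(a) There is a catenary affine noetherian domain $A_0$ of Gelfand--Kirillov dimension $4$ such that the polynomial ring $A_0[x]$ is polycentral, satisfies Tauvel's height formula, and is not catenary.

(b) There is a prime affine noetherian algebra of Gelfand--Kirillov dimension $5$ and finite global dimension which has normal separation and is not catenary.
\end{theorem}
\begin{proof}
We use the notation of \S\ref{big} with $m=1$ and drop the subscripts.

(a) Put $A_0=B[y;\de]$. Then $\wt R=B[x]$ and $A=A_0[x]=\wt R[y;\de]$. By Theorem \ref{polycentral} and Proposition \ref{height}, $A$ is polycentral, has Gelfand--Kirillov dimension $5$, and satisfies \eqref{Tauvel}. So $\GKdim A_0=4$. Every prime factor of $A_0$ contains the Weyl algebra generated by $v$ and $y$. Hence all primes of the domain $A_0$ have height at most $2$, and $A_0$ is catenary.

The substitution $x\mapsto z$ is a surjection of $\de$-algebras $B[x]\to G$. Its kernel $\p$ is nonzero and meets $B$ trivially, so it has height one. Let $\m$ be the preimage of the height one $\de$-prime $zG$. Then $0\subset\p A\subset\m A$ is a saturated chain of length $2$. On the other hand, $A/\m A$ is the Weyl algebra, so $\hgt(\m A)=5-2=3$.

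(b) Let $R=B[x]$, $S=G[x]$, and $\fc=(\ker\epsilon_0\cap\ker\epsilon_1)[x]$. Then $\fc$ is a $\de$-ideal of both rings and $R/\fc=\CC[v,x]$. Define
\[
\Lambda=\begin{pmatrix}R&\fc\\ S&S\end{pmatrix},\qquad A'=\Lambda[y;\de],
\]
where $\de$ acts on the entries. The ring $\Lambda$ is prime and finite over its central subring $R$. Thus $A'$ is prime and is a finite $A$-module on each side. So it is affine and noetherian, and $\GKdim A'=5$.

The ring $G$ is flat over $\CC[z,v]$. By \eqref{Tj} its fibers are fields or polynomial rings in one variable. Hence $S$ has finite global dimension \cite[Theorems 15.1 and 23.7]{M}. Let $e$ be the matrix unit $e_{22}$. Since $e\Lambda$ is a free left $S$-module and a projective right $\Lambda$-module, the modules $N\otimes_Se\Lambda$ have bounded projective dimension over $\Lambda$. One of them is $\Lambda e\Lambda\cong\Lambda e\otimes_Se\Lambda$. As $\Lambda/\Lambda e\Lambda=\CC[v,x]$, the modules killed by $e$ also have bounded projective dimension. For every right $\Lambda$-module $M$, the kernel and cokernel of $Me\otimes_Se\Lambda\to M$ are killed by $e$. So $\Lambda$ has finite global dimension, and so does $A'$ by \cite[Theorem 7.5.3]{MR}.

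Let $P\subsetneq P'$ be primes of $A'$. As in the proof of Theorem \ref{polycentral}, they are generated by $\de$-stable primes of $\Lambda$. Incomparability for the finite extension $R\subseteq\Lambda$ gives $P\cap R\subsetneq P'\cap R$. By Proposition \ref{const} there is $f\in(P'\cap R)\setminus P$ with $\de f\in P$. This element is central modulo $P$, so $A'$ has normal separation.

Finally, $e_{11}A'e_{11}=A$. Therefore $\Spec A$ is isomorphic to the poset of primes of $A'$ not containing $e_{11}$. This set is closed under passing to smaller primes, so saturated chains in it are saturated in $\Spec A'$. By (a), $A'$ is not catenary.
\end{proof}

\end{document}
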